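\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ox}{\otimes}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\boldsymbol{p}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Cycle indicator polynomials and Wick's formula]
{Cycle indicator polynomials and Wick's formula on the Fock spaces of
Thoma characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
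  Lehner identified the moments of weighted Dyck words on the Fock spaces of
  Bo\.zejko and Gu\c{t}\u{a} with cycle indicator polynomials of digraphs.
  We give a short proof, valid for all Thoma parameters. On each fibre of the
  Fock space the operators act as ordinary boson and fermion operators, and the
  formula follows by integrating Wick's formula.

  We also prove the accompanying description of the Fock states which depend
  only on the digraph, with a normalization that cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Bo\.zejko and Gu\c{t}\u{a} \cite{BG02} attached a Fock space to each
irreducible character of the infinite symmetric group, by combining the
representations of Vershik and Kerov \cite{VK81} with the construction of
Gu\c{t}\u{a} and Maassen \cite{GM02}. They computed its vacuum state in terms of
cycles of pair partitions; for an extension to several processes see
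\cite{Mer14}. Lehner \cite[Thm.~4.17]{Leh05} showed that a Dyck word $W$ in
\emph{weighted} creation and annihilation operators has expectation
\[
  \rho(W)=I_c(\Gamma_w;\bp),
\]
the cycle indicator polynomial of a weighted digraph, evaluated at the power
sums of the Thoma parameters $(\alpha,\beta)$. His argument establishes
commutation relations involving weighted second quantization operators, and
matches the resulting recursion with the cut-and-fuse recursion of D'Antona and
Munarini \cite{DM00}. The operators are written out there for $\beta=0$ and
$\sum\alpha_i=1$.

The proof given here needs neither recursion, nor the formula of \cite{BG02},
and treats all parameters at once. A vector in the Fock space is a function of
two words $x$ and $y$. For fixed $y$ it is a vector in the ordinary
boson-fermion Fock space, and the letters of $y$ are added and removed on a last
in, first out basis. Hence $\rho(W)$ is an ordinary vacuum expectation, averaged
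over independent random letters, one for each vertex of the digraph. The terms
of Wick's formula are the cycle covers, and averaging over a cycle gives a power
sum.

The ingredients are classical. Besides Wick's formula \cite{Wic50} we use the
signed action of the symmetric group on graded tensors, as in \cite{BR87}. The
last in, first out rule is that of Voiculescu's free creation operators
\cite{Voi85}, and the use of ordinary bosons and fermions with a hidden index is
reminiscent of Green's ansatz \cite{Gre53}.

Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:main}
contains the proof. In Section~\ref{sec:states} we add a proof of the
characterization theorem \cite[Thm.~4.18]{Leh05}, which is not needed for the
moment formula.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\HH$ is a separable Hilbert space with orthonormal basis $(e_i)$,
and inner products are linear in the second variable. Starred operators are
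annihilators. A permutation $\sigma\in\SG_n$ acts on words by
$(\sigma x)_i=x_{\sigma^{-1}(i)}$ and on $\HH^{\ox n}$ by the corresponding
permutation $\tilde U_n(\sigma)$ of the factors.

\subsection{The Fock space of a Thoma character}

Fix nonincreasing sequences $\alpha_i\ge0$ and $\beta_i\ge0$ with
$\gamma=1-\sum\alpha_i-\sum\beta_i\ge0$. Let $(Z,m)$ be the probability space
consisting of atoms of masses $\alpha_i$, atoms of masses $\beta_i$, and an
interval of length $\gamma$ with Lebesgue measure. Its points are called
\emph{letters}. The atoms of the second kind are \emph{odd}, and all other
letters are \emph{even}. Put $s(z)=-1$ for odd $z$, $s(z)=1$ for even $z$, and
\begin{equation}\label{eq:theta}
  \theta(z)=s(z)\,m(\{z\}),
  \qquad
  p_k=\int_Z\theta^{k-1}\,dm\quad(k\ge1),
\end{equation}
where $\theta^0=1$. Thus $p_1=1$, and
$p_k=\sum\alpha_i^k+(-1)^{k+1}\sum\beta_i^k$ for $k\ge2$. The Thoma character is
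$\phi_{\alpha,\beta}(\sigma)=\prod_c p_{|c|}$, the product being over the cycles
of $\sigma$.

For $x,y\in Z^n$ write $x\sim y$ if $x$ is a rearrangement of $y$. The
Vershik-Kerov space $V_n$ consists of the Borel functions on
$\{(x,y):x\sim y\}$, modulo null functions, for which
\[
  \|h\|^2=\int_{Z^n}\sum_{x\sim y}|h(x,y)|^2\,dm^n(y)<\infty .
\]
(Since $m^n$ is permutation invariant, one may equally well sum over $y$ and
integrate over $x$.) Let $\epsilon(\sigma,x)=\pm1$ be the parity of the number
of pairs $i<j$ such that $\sigma(i)>\sigma(j)$ and both $x_i$ and $x_j$ are odd.
A unitary representation $U_n$ of $\SG_n$, and maps $j^{(k)}:V_n\to V_{n+1}$ for
$k\ge0$, are defined by
\begin{align*}
  (U_n(\sigma)h)(\sigma x,y)&=\epsilon(\sigma,x)\,h(x,y),\\
  (j^{(k)}h)(xz',yz)&=\delta(z,z')\,\theta(z)^k\,h(x,y).
\end{align*}

\begin{Definition}
  Let $P_n$ be the average of $U_n(\sigma)\ox\tilde U_n(\sigma)$ over $\SG_n$
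  and put
  \[
    \Fock=\bigoplus_{n\ge0}\frac1{n!}\,P_n(V_n\ox\HH^{\ox n}),
  \]
  where the factor $1/n!$ multiplies the inner product. The vacuum is
  $\Omega=1\in V_0=\mathbf C$, and $\rho(T)=\langle\Omega,T\Omega\rangle$. The
  \emph{creation operator of weight $k$} acts on level $n$ by
  \[
    R^{(k)}(\xi)\,F=(n+1)\,P_{n+1}\bigl(j^{(k)}F\ox\xi\bigr),
  \]
  and its adjoint $R^{(k)}(\xi)^*$ is the \emph{annihilation operator of weight
  $k$}. We write $R=R^{(0)}$.
\end{Definition}

These operators are bounded on each level. For $k=0$ they are the operators of
\cite{BG02}. For $\beta=0$ and $\gamma=0$ we have $\theta(z)=\alpha_z$, and they
are the weighted operators of \cite[\S4.3]{Leh05}.

\subsection{Bosons and fermions}

Let $\KK=\ell^2(Z)\ox\HH$, where $Z$ now carries counting measure. On
$\KK^{\ox n}=\ell^2(Z^n;\HH^{\ox n})$ the group $\SG_n$ acts by
\begin{equation}\label{eq:signed}
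  (\sigma f)(\sigma x)=\epsilon(\sigma,x)\,\tilde U_n(\sigma)f(x).
\end{equation}
In other words, it permutes the factors, with a minus sign whenever two odd
factors are exchanged. If $Q_n$ is the average of this action, then
$\Sym=\bigoplus_n\frac1{n!}\,Q_n\KK^{\ox n}$ is the usual Fock space of bosons
with even letters and fermions with odd letters. Its vacuum is also denoted by
$\Omega$, and its creation operators are
\[
  a_z(\xi)f=(n+1)\,Q_{n+1}\bigl(f\ox(\delta_z\ox\xi)\bigr).
\]
The adjoint $a_z(\xi)^*$ contracts the last factor against $\delta_z\ox\xi$ and
kills $\Omega$. The canonical relations are
\[
  a_z(\xi)^*a_{z'}(\eta)
  =\delta(z,z')\langle\xi,\eta\rangle\pm a_{z'}(\eta)\,a_z(\xi)^*,
\]
with the minus sign exactly when $z$ and $z'$ are both odd. Moving the
annihilators to the right gives \emph{Wick's formula}: if each $A_j$ is either
$a_{u_j}(\xi_j)$ or its adjoint, then
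\begin{equation}\label{eq:wick}
  \langle\Omega,A_1\dotsm A_{2n}\Omega\rangle
  =\sum_\pi(-1)^{o(\pi)}\prod_{\{l<r\}\in\pi}
    \delta(u_l,u_r)\,\langle\xi_l,\xi_r\rangle .
\end{equation}
Here $\pi$ runs over the pair partitions with annihilators at the left points
and creators at the right points, and $o(\pi)$ counts the crossings between
pairs carrying odd letters.

\subsection{Dyck words and their digraphs}

Consider a word $W=T_1T_2\dotsm T_d$, where each $T_j$ is $R^{(k_j)}(\xi_j)$ or
its adjoint. We call $W$ a \emph{Dyck word} if $d=2n$ and there is a noncrossing
pair partition
\[
  \hat\pi=\bigl\{\{l_v<r_v\}:v=1,\dots,n\bigr\},
  \qquad l_1<\dots<l_n,
\]
with annihilators at the $l_v$ and creators at the $r_v$. This partition is
unique: reading from the left, each creator is joined to the latest annihilator
which is still unmatched. The multidimensional Dyck words of \cite{Leh05} are of
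this form. We put
\[
  w(v)=k_{l_v}+1+k_{r_v},
  \qquad
  w(c)=\sum_{v\in c}w(v)\quad\text{for $c\subseteq\{1,\dots,n\}$}.
\]

\begin{Definition}[\cite{DM00,Leh05}]
  Let $W$ be a Dyck word with $\xi_j=e_{i_j}$. The digraph $\Gamma_w$ has
  vertices $1,\dots,n$ with weights $w(v)$, and an arrow $u\to v$ whenever
  $l_u<r_v$ and $i_{l_u}=i_{r_v}$. A \emph{cycle cover} is a permutation
  $\sigma\in\SG_n$ such that $v\to\sigma(v)$ is an arrow for every $v$. The
  \emph{cycle indicator polynomial}, evaluated at $\bp=(p_1,p_2,\dots)$, is
  \[
    I_c(\Gamma_w;\bp)
    =\sum_{\text{cycle covers }\sigma}\ \prod_{c\text{ cycle of }\sigma}p_{w(c)} .
  \]
\end{Definition}

\section{Moments of Dyck words}\label{sec:main}

\subsection{Fixing the second word}

An element of $V_n\ox\HH^{\ox n}$ is a function $F(x,y)$ with values in
$\HH^{\ox n}$. Its \emph{fibre} over $y$ is
\[
  F_y=F(\,\cdot\,,y)\in\KK^{\ox n},
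\]
extended by zero outside the finite orbit of $y$. The action
$U_n\ox\tilde U_n$ leaves $y$ alone and is given by \eqref{eq:signed} on each
fibre, so that $(P_nF)_y=Q_nF_y$.

To avoid null sets we work with the dense subspace $\Dom_n$ of level $n$ formed
by the bounded, everywhere defined Borel functions with all fibres in $\Sym$. By
the definition of the norms,
\begin{equation}\label{eq:inner}
  \langle G,F\rangle_\Fock=\int_{Z^n}\langle G_y,F_y\rangle_\Sym\,dm^n(y)
  \qquad(F,G\in\Dom_n).
\end{equation}

\begin{Lemma}\label{lem:fibres}
  The creation and annihilation operators preserve the span of the spaces
  $\Dom_n$. For $F\in\Dom_n$, $G\in\Dom_{n+1}$, $y\in Z^n$ and $z\in Z$ they are
  given by
  \begin{align}
    \bigl(R^{(k)}(\xi)\,F\bigr)_{yz}
      &=\theta(z)^k\,a_z(\xi)\,F_y,\label{eq:pop}\\
    \bigl(R^{(k)}(\xi)^*\,G\bigr)_{y}
      &=\int_Z\theta(z)^k\,a_z(\xi)^*\,G_{yz}\,dm(z).\label{eq:push}
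  \end{align}
\end{Lemma}

\begin{proof}
  The definition of $j^{(k)}$ says that
  $(j^{(k)}F\ox\xi)_{yz}=\theta(z)^k\,F_y\ox(\delta_z\ox\xi)$. Applying
  $(n+1)Q_{n+1}$ gives \eqref{eq:pop}. Next, $a_z(\xi)^*G_{yz}$ is the function
  $x\mapsto(1\ox\langle\xi|)\,G(xz,yz)$, which is supported on the orbit of $y$.
  Hence the right side of \eqref{eq:push} defines an element of $\Dom_n$. Its
  inner product with any $F\in\Dom_n$ is $\langle G,R^{(k)}(\xi)F\rangle$, by
  \eqref{eq:inner}, \eqref{eq:pop} and Fubini's theorem.
\end{proof}

\subsection{The cycle indicator formula}

\begin{Theorem}\label{thm:main}
  For all Thoma parameters, $\rho(W)=0$ unless $W$ is a Dyck word, and in that
  case
  \begin{equation}\label{eq:main}
    \rho(W)=\sum_{\substack{\sigma\in\SG_n\\ l_v<r_{\sigma(v)}\ \forall v}}
      \ \prod_{v=1}^n\langle\xi_{l_v},\xi_{r_{\sigma(v)}}\rangle
      \prod_{c\text{ cycle of }\sigma}p_{w(c)} .
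  \end{equation}
  In particular, if $\xi_j=e_{i_j}$ for all $j$, then
  $\rho(W)=I_c(\Gamma_w;\bp)$.
\end{Theorem}

\begin{proof}
  The number $\rho(W)$ is the fibre of $W\Omega$ over the empty word. We compute
  it by removing the factors of $W$ from the left. By \eqref{eq:push} an
  annihilator appends a new integration variable to the subscript, and by
  \eqref{eq:pop} a creator uses the last variable and deletes it. The result is
  zero if a creator meets the empty subscript, or if a nonempty subscript
  reaches $\Omega$. Otherwise $W$ is a Dyck word, and the variable $z_v$
  introduced at $l_v$ is deleted at $r_v$. Thus
  \begin{equation}\label{eq:average}
    \rho(W)=\int_{Z^n}\langle\Omega,A_1\dotsm A_{2n}\Omega\rangle
      \prod_v\theta(z_v)^{w(v)-1}\,dm^n(z),
  \end{equation}
  where $A_{l_v}=a_{z_v}(\xi_{l_v})^*$ and $A_{r_v}=a_{z_v}(\xi_{r_v})$.

  Now insert Wick's formula \eqref{eq:wick}. Its pair partitions are
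  $\pi=\{\{l_v,r_{\sigma(v)}\}\}_v$, with $\sigma$ as in \eqref{eq:main}. The
  term of $\sigma$ contains the inner products in \eqref{eq:main}, and it
  vanishes unless $z_v$ has a constant value $z_c$ on each cycle $c$ of
  $\sigma$.

  To find its sign, let $O$ be the $\sigma$-invariant set of those $v$ for which
  $z_v$ is odd. List the numbers $l_v,r_{\sigma(v)}$ for $v\in O$, in increasing
  order of $v$. Two pairs contribute $0$, $1$ or $2$ inversions to this list
  according as they are side by side, crossing or nested. So the list has sign
  $(-1)^{o(\pi)}$. The corresponding list of the $l_v,r_v$ is even, because
  $\hat\pi$ is noncrossing, and the two lists differ by permuting the right
  points by $\sigma|_O$. Therefore
  \[
    (-1)^{o(\pi)}=\sgn(\sigma|_O)=\prod_c s(z_c)^{|c|-1}.
  \]

  The integral of the term of $\sigma$ now factors over the cycles. On a cycle
  $c$ all $|c|$ variables must be equal, so integrating out all but one of them
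  gives $m(\{z_c\})^{|c|-1}$. By \eqref{eq:theta} the cycle contributes
  \[
    \int_Z s(z)^{|c|-1}\,m(\{z\})^{|c|-1}\,\theta(z)^{w(c)-|c|}\,dm(z)
    =\int_Z\theta^{w(c)-1}\,dm=p_{w(c)} .
  \]
  This proves \eqref{eq:main}. For basis vectors, the inner products select
  exactly the cycle covers of $\Gamma_w$.
\end{proof}

\subsection{Special cases}

A pair partition $\pi$ has the same left points as a unique noncrossing pair
partition $\{\{l_v<r_v\}\}_v$. Define the permutation $\sigma_\pi$ by
$\pi=\{\{l_v,r_{\sigma_\pi(v)}\}\}_v$. Recall that the \emph{Fock functional} of
a function $\bt$ on pair partitions is defined on words in symbols $L_i,L_i^*$
by
\[
  \rho_\bt(W)=\sum_\pi\bt(\pi),
\]
summed over the pair partitions in which every pair consists of some $L_i^*$ on
the left and $L_i$, with the same $i$, on the right. Taking all $k_j=0$ in
Theorem~\ref{thm:main} we recover the formula of Bo\.zejko and Gu\c{t}\u{a}, and
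with it Lehner's cycle cover formula.

\begin{Corollary}[{\cite{BG02}, \cite[Thm.~4.3]{Leh05}}]\label{cor:BG}
  The vacuum state of the operators $L_i=R(e_i)$ is $\rho_\bt$ with
  $\bt(\pi)=\phi_{\alpha,\beta}(\sigma_\pi)$. In particular, let $N$ be a nonzero
  integer and $\bt_N(\pi)=N^{\kappa(\sigma_\pi)-|\pi|}$, where $\kappa$ counts
  cycles. Then $\rho_{\bt_N}$ is a state, and for a Dyck word of length $2n$
  \[
    \rho_{\bt_N}(W)=N^{-n}\sum_{\text{cycle covers }\sigma}N^{\kappa(\sigma)} .
  \]
\end{Corollary}

\begin{proof}
  The first statement is \eqref{eq:main} with $w=1$. For the second take $|N|$
  atoms of mass $1/|N|$, even if $N>0$ and odd if $N<0$. Then $\theta=1/N$ and
  $p_k=N^{1-k}$.
\end{proof}

\begin{Example}
  Let $L=R(e_1)$ and $W=L^*L^*LL^*LL$. The vertices $1,2,3$ are the pairs
  $\{1,6\}$, $\{2,3\}$, $\{4,5\}$, and every arrow is present except $3\to2$.
  Hence $\rho(W)=1+2p_2+p_3$. This is $4$ for bosons ($\alpha_1=1$), $0$ for
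  fermions ($\beta_1=1$) and $1$ in the free case ($\gamma=1$).
\end{Example}

\begin{Remark}
  The weight $\theta$, including its sign on odd letters and its vanishing on
  the interval, is dictated by the unweighted operators. Let $\eta\perp\xi$ be a
  unit vector, and let $F$ take values in tensor powers of $\eta^\perp$. Then
  Lemma~\ref{lem:fibres} and the canonical relations give
  $R(\eta)^*R(\xi)R^{(k)}(\eta)F=R^{(k+1)}(\xi)F$.
\end{Remark}

\section{Fock states which depend only on the digraph}\label{sec:states}

Let $\bt$ take the value $1$ on the empty partition and on a single pair. It is
\emph{positive definite} if $\rho_\bt$ is a state, and \emph{multiplicative} if
it factors over the connected components of the crossing graph of $\pi$. The
digraph $\Gamma(\pi)$ is that of a word in which each pair of $\pi$ has its own
index. Its arrows are $v\to\sigma_\pi(v)$, so up to isomorphism it records
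exactly the cycle type of $\sigma_\pi$, fixed points included.

A \emph{character} of $\SG_\infty$ is a positive definite class function with
value $1$ at the identity. We use Thoma's theorem \cite{Tho64} (see also
\cite[\S9]{KOV04}) in the following form. A character is irreducible, that is,
extremal, if and only if it is multiplicative on permutations with disjoint
supports. The irreducible characters are the $\phi_{\alpha,\beta}$, and every
character is an average of these with respect to a probability measure.

\begin{Theorem}\label{thm:states}
  The following are equivalent.
  \begin{enumerate}
  \item $\bt$ is positive definite, $\bt(\pi)$ depends only on the isomorphism
    class of $\Gamma(\pi)$, and $\bt(\{\{1,2\},\{3,4\}\})=1$.
  \item $\bt(\pi)=\chi(\sigma_\pi)$ for a character $\chi$ of $\SG_\infty$.
  \end{enumerate}
  In this case $\rho_\bt$ is an average of Bo\.zejko-Gu\c{t}\u{a} states, and
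  $\bt$ is multiplicative if and only if $\chi$ is irreducible.
\end{Theorem}

\begin{proof}
  If (2) holds, then $\rho_\bt$ is an average of the states in
  Corollary~\ref{cor:BG}, and (1) follows.

  Assume (1). For $\tau\in\SG_n$ put $B_\tau=L_{\tau(n)}\dotsm L_{\tau(1)}$. The
  digraph of $B_\sigma^*B_\tau$ is that of the permutation $\tau^{-1}\sigma$, so
  every cycle type occurs. Hence there are class functions $\chi_n$ on $\SG_n$
  with $\bt(\pi)=\chi_{|\pi|}(\sigma_\pi)$. They are positive definite, because
  $\chi_n(\sigma^{-1}\tau)=\rho_\bt(B_\sigma^*B_\tau)$; this is the embedding of
  permutations into pair partitions used in \cite{BS96}. For
  $D=L_{n+1}^*L_{n+1}-1$ we have $\rho_\bt(D^*D)=1-2+1=0$. By the Cauchy-Schwarz
  inequality $\rho_\bt(B_\sigma^*B_\tau D)=0$. Appending $L_{n+1}^*L_{n+1}$ adds
  a fixed point to the permutation, so $\chi_{n+1}$ restricts to $\chi_n$. This
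  proves (2).

  For the last claim, suppose that an interval is a union of pairs of $\pi$. It
  is then also a union of pairs of the associated noncrossing partition, and
  $\sigma_\pi$ is the disjoint union of the permutations belonging to the
  interval and to its complement. If $\bt$ is multiplicative, placing two pair
  partitions side by side therefore shows that $\chi$ is multiplicative on
  disjoint permutations. Conversely, the connected components of $\pi$ do not
  cross one another, so one of them fills an interval. If $\chi$ is irreducible
  we may split off this component and conclude by induction.
\end{proof}

\begin{Remark}
  The last condition in (1) is not stated in \cite[Thm.~4.18]{Leh05}. It is
  automatic for multiplicative $\bt$, but it cannot be dropped in general.
  Multiplying the boson operators by $\sqrt\lambda$ shows that
  $\pi\mapsto\lambda^{|\pi|}$ has a positive Fock functional. Thus
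  \[
    \bt(\pi)=\tfrac12\bigl((1/2)^{|\pi|}+(3/2)^{|\pi|}\bigr)
  \]
  is positive definite, equals $1$ on a single pair and depends only on
  $\Gamma(\pi)$. Its value on two pairs is $5/4$, whereas characters are bounded
  by $1$.
\end{Remark}

\end{document}
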